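# A short proof of Harris recurrence for non-linear Hawkes processes with sums of Erlang memory kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-linear Hawkes process whose memory kernel is a finite sum of Erlang kernels counts the jumps of a piecewise deterministic Markov process, its Markovian cascade. We give a short, self-contained proof of the theorem of Duarte, Löcherbach and Ost that the cascade is positive Harris recurrent and couples with its stationary version. The proof uses a norm adapted to the flow, one application of the inverse function theorem and a one-step coupling estimate. It treats any number of kernels at once, needs weaker assumptions and gives an exponential tail for the coupling time. We also identify the one degenerate case in which the original statement fails, and show that it then holds on an invariant subspace.

## 1. Introduction

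In a Hawkes process, each event changes the rate at which later events occur. The model goes back to Hawkes (1971). In its non-linear form, the counting process $N$ has intensity $f\big(\int_{]-\infty,t[}h(t-s)\,dN_s\big)$ at time $t$, for a jump rate function $f$ and a memory kernel $h$. Brémaud and Massoulié (1996) proved stability under the sub-criticality condition $\|f\|_{Lip}\int_0^\infty|h|<1$. Here we consider sums of Erlang kernels,

$$
h(t)=\sum_{i=1}^L c_i\,e^{-\alpha_it}\,\frac{t^{n_i}}{n_i!},\qquad c_i\in\mathbb R,\quad \alpha_i>0,\quad n_i\in\{0,1,\dots\}. \tag{1.1}
$$

The intensity is then a function of a Markov process $X$ in dimension $\kappa=\sum_i(n_i+1)$, called the Markovian cascade.

The main result of Duarte, Löcherbach and Ost (2019), cited below as DLO, is their Theorem 2. It states that $X$ is positive Harris recurrent, also when the heights $c_i$ are drawn afresh at each jump, and that $X$ meets its stationary version at a time having moments of all orders. The key step is a Doeblin bound, their Theorem 3. For $L=1$ they obtain it by reducing a Jacobian to a Vandermonde matrix, and for $L>1$ by an induction which creates a density one block of coordinates at a time. They conclude with a weighted Lyapunov function, return time estimates, Nummelin splitting and moment bounds from Löcherbach (2017).

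We prove both theorems from the linearity of the flow $e^{tA}$ of $X$, in three steps.

1. Integrating a bound for the jump rate along the flow defines a norm. This norm is a Lyapunov function by construction, for bounded and Lipschitz rates alike.
2. A jump $v$ of age $s$ contributes $e^{sA}v$ to the state. Ages and jumps can be picked one after another so that these vectors form a basis. The Jacobian with respect to the ages is then invertible, with no determinant to compute and no induction on $L$.
3. The starting point only translates the resulting lower bound by $e^{tA}x$. The bound therefore holds on arbitrarily large balls, and a one-step estimate replaces the study of return times.

The original statement needs one correction. It is false on $\mathbb R^\kappa$ when two terms of (1.1) have the same decay rate and both have deterministic heights, as for $h(t)=e^{-t}+te^{-t}$. We work on the subspace $H$ generated by the jumps and the flow, and show that $H=\mathbb R^\kappa$ in every other case allowed by DLO. Their theorems are thus recovered whenever they are true, and hold on $H$ without exception.

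Several ingredients come from earlier work. Jump times were used to create densities by DLO, by Clinet and Yoshida (2017) and by Dion, Lemler and Löcherbach (2020). The last of these papers also assumes only that the continuous rates are positive. Local inversion with a parameter is the idea of Lemma 6.2 in Benaïm et al. (2015). The spanning property of $s\mapsto e^{sA}v$ is classical in control theory, and Simon (2011) applied it to the jump times of Ornstein–Uhlenbeck processes. In a two-dimensional exponential model, Raad and Löcherbach (2020) used the translation argument of step 3 and observed the same kind of degeneracy for equal decay rates. Integrating along a stable flow is a standard way to build Lyapunov functions. Our one-step estimate is a coupling form of the argument of Hairer and Mattingly (2011). Related results under other assumptions are due to Clinet (2022), for non-negative matrix-exponential kernels and continuous rates, and to Raad (2019), who constructs renewal times of $N$ for monotone rates.

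Section 2 defines the cascade and compares our assumptions with those of DLO. Section 3 contains the two theorems and their proofs. No result of DLO and no ergodic theorem for Markov processes is used.

## 2. Model definition and preliminary remarks

Points of $\mathbb R^\kappa$ have coordinates $x^{(i,k)}$, with $1\le i\le L$ and $0\le k\le n_i$. We write $e_{(i,k)}$ for the basis vectors and $|\cdot|$ for the Euclidean norm. With the convention $x^{(i,n_i+1)}=0$, put

$$
(Ax)^{(i,k)}=x^{(i,k+1)}-\alpha_ix^{(i,k)},\qquad \sigma(x)=\sum_{i=1}^Lx^{(i,0)},\qquad \alpha=\min_i\alpha_i .
$$

The matrix $A$ is triangular with diagonal entries $-\alpha_i$. Hence it is invertible, and $|e^{tA}x|\le C_0e^{-\alpha t/2}|x|$ for some $C_0$ and all $t\ge0$.

Let $(c_1,\dots,c_L)$ have law $G$, and let $\mu$ be the law of the jump $\xi=\sum_ic_ie_{(i,n_i)}$. Then

$$
(e^{tA}\xi)^{(i,n_i-k)}=c_i\,e^{-\alpha_it}\,\frac{t^k}{k!},\qquad 0\le k\le n_i. \tag{2.1}
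$$

In particular $\sigma(e^{tA}\xi)=h(t)$, where the kernel (1.1) may now be random.

The *Markovian cascade* follows the flow $e^{tA}$ and jumps at rate $f(\sigma(X_{t-}))$. At its $k$-th jump time $T_k$ it receives an increment $\xi_k$ of law $\mu$, independent of $T_k$ and of the past. Under the law $\mathbb P_x$ of the process started at $x$,

$$
X_t=e^{tA}x+\sum_{T_k\le t}e^{(t-T_k)A}\xi_k,\qquad t<\sup_kT_k. \tag{2.2}
$$

This is the process of Section 3 of DLO. We write $N_t=\#\{k:T_k\le t\}$ and $P_t(x,\cdot)=\mathbb P_x(X_t\in\cdot)$. When $G$ is a Dirac mass, $N$ is the Hawkes process with parameters $(f,h)$.

**Assumption 1.** The function $f:\mathbb R\to\mathbb R_+$ is measurable, $\mathbb E|\xi|<\infty$, and there are $a>0$ and $\ell\ge0$ such that

$$
f(y)\le a+\ell|y|\quad\text{for all }y,\qquad\qquad \ell\;\mathbb E\int_0^\infty|h(t)|\,dt<1 .
$$

**Assumption 2.** The function $f$ is bounded away from $0$ on bounded sets, and $\mu\ne\delta_0$.

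Our state space is

$$
H=\operatorname{span}\{e^{sA}v:\ s\in\mathbb R,\ v\in\operatorname{supp}\mu\},\qquad d=\dim H .
$$

It contains the jumps and is invariant under the flow, hence under $A$. A cascade started in $H$ therefore stays in $H$. For every $\delta>0$,

$$
H=\operatorname{span}\{e^{sA}v:\ 0<s<\delta,\ v\in\operatorname{supp}\mu\}. \tag{2.3}
$$

Indeed, if $w$ is orthogonal to the right-hand side, the analytic functions $s\mapsto\langle w,e^{sA}v\rangle$ vanish on $]0,\delta[$, hence on $\mathbb R$.

### 2.1. Some comments on the assumptions

Theorems 2 and 3 of DLO assume the following.

- **(a)** The function $f$ is bounded below by a positive constant.
- **(b)** The law $G=G_1\otimes\dots\otimes G_L$ has finite first moments, and no $G_i$ equals $\delta_0$.
- **(c)** Either $f$ is bounded, or $f$ is Lipschitz and $\|f\|_{Lip}\sum_i\alpha^{-n_i}\,\mathbb E|c_i|<\alpha$.

These conditions imply Assumptions 1 and 2. For bounded $f$, take $a=\sup f$ and $\ell=0$. For Lipschitz $f$, take $a=f(0)$ and $\ell=\|f\|_{Lip}$, and use $\int_0^\infty|h|\le\sum_i|c_i|\,\alpha^{-n_i-1}$.

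It remains to compare $H$ with $\mathbb R^\kappa$. Call the cascade *redundant* if there are $i\neq j$ such that $\alpha_i=\alpha_j$ and both $G_i$ and $G_j$ are Dirac masses.

**Proposition 1.** *Assume* (b). *If the cascade is not redundant, then $H=\mathbb R^\kappa$.*

*Proof.* Let $w\perp H$. By (2.1), almost surely,

$$
\sum_{i=1}^L\sum_{k=0}^{n_i}w^{(i,n_i-k)}\,c_i\,e^{-\alpha_is}\frac{s^k}{k!}=0\qquad\text{for all }s .
$$

The functions $s^ke^{-bs}$, for distinct pairs $(k,b)$, are linearly independent. So for each such pair,

$$
\sum_{i:\ \alpha_i=b,\ n_i\ge k}w^{(i,n_i-k)}\,c_i=0\qquad\text{almost surely.}
$$

Independent random variables with a constant sum are constant. Thus $w^{(i,n_i-k)}=0$ whenever $G_i$ is not a Dirac mass. At most one term remains in the sum. Its $c_i$ is a non-zero constant, so its coefficient vanishes too. Hence $w=0$. ∎

**Remark 1.** For a redundant cascade, Theorems 2 and 3 of DLO fail on $\mathbb R^\kappa$. The non-zero linear form $\phi(x)=c_jx^{(i,n_i)}-c_ix^{(j,n_j)}$ satisfies $\phi(\xi)=0$ and $\phi(Ax)=-\alpha_i\phi(x)$, so

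$$
\phi(X_t)=e^{-\alpha_it}\phi(X_0).
$$

Both $\{\phi=0\}$ and its complement are absorbing, which excludes Harris recurrence. A stationary version lives in $\{\phi=0\}$ and never meets a cascade started outside this set. Finally, $P_t(x,\cdot)$ is carried by an affine hyperplane, which excludes the Doeblin bound.

For the Hawkes process itself, restricting to $H$ loses nothing. With deterministic heights, a past $\mathfrak n$ on $]-\infty,0]$ produces the initial state $\int e^{-sA}\xi\,\mathfrak n(ds)$, which belongs to $H$.

## 3. Long-time behaviour of the Markovian cascade

### 3.1. A Foster–Lyapunov condition

Grant Assumption 1. For $0<\lambda\le\alpha/4$, define two norms by

$$
g(x)=\ell|\sigma(x)|+\lambda|x|,\qquad\qquad \|x\|=\int_0^\infty e^{\lambda s}g(e^{sA}x)\,ds .
$$

By dominated convergence, $\mathbb E\|\xi\|\to\ell\,\mathbb E\int_0^\infty|h|$ as $\lambda\to0$. We fix $\lambda$ such that $\theta:=\mathbb E\|\xi\|<1$, and put $D=a/\lambda$. Splitting the integral at $t\ge0$ gives

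$$
e^{\lambda t}\|e^{tA}x\|+\int_0^te^{\lambda s}g(e^{sA}x)\,ds=\|x\| . \tag{3.1}
$$

In particular $\|e^{tA}x\|\le e^{-\lambda t}\|x\|$.

**Proposition 2.** *Under Assumption 1 the cascade does not explode, and for all $x$ and $t\ge0$,*

$$
\mathbb E_x\|X_t\|\le e^{-\lambda t}\|x\|+D. \tag{3.2}
$$

*Proof.* For $t<\sup_kT_k$ we have

$$
e^{\lambda t}\|X_t\|+\int_0^te^{\lambda s}g(X_s)\,ds\le\|x\|+\sum_{T_k\le t}e^{\lambda T_k}\|\xi_k\| . \tag{3.3}
$$

Indeed, the left-hand side is constant between jumps by (3.1), and it increases by at most $e^{\lambda T_k}\|\xi_k\|$ at $T_k$. Since $N$ has intensity $f(\sigma(X_{s-}))\le a+g(X_{s-})$, the finite quantity

$$
J_n:=\mathbb E_x\int_{]0,t\wedge T_n]}e^{\lambda s}\,dN_s
\qquad\text{satisfies}\qquad
J_n\le De^{\lambda t}+\mathbb E_x\int_0^{t\wedge T_n}e^{\lambda s}g(X_s)\,ds .
$$

Take expectations in (3.3) at time $t\wedge T_n$. The sum on the right has mean $\theta J_n$, because $\xi_k$ is independent of $T_k$. Therefore

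$$
\mathbb E_x\big[e^{\lambda(t\wedge T_n)}\|X_{t\wedge T_n}\|\big]+(1-\theta)J_n\le\|x\|+De^{\lambda t}.
$$

As $J_n\ge\mathbb E_x[N_t\wedge n]$, we get $\mathbb E_xN_t<\infty$ for every $t$, so $T_n\to\infty$ almost surely. Fatou's lemma then gives (3.2). ∎

### 3.2. Harris recurrence

From now on the state space is $H$. We write $B(z,r)$ for the open ball of $H$ in the norm $\|\cdot\|$, and $\operatorname{vol}$ for Lebesgue measure on $H$ or on $\mathbb R^d$.

**Definition 1** (Azéma, Duflo and Revuz, 1969). The process $X$ is *Harris recurrent* if there is a non-zero $\sigma$-finite measure $m$ such that, whenever $m(\Gamma)>0$, we have $\limsup_{t\to\infty}1_\Gamma(X_t)=1$ almost surely from every starting point. It is *positive Harris recurrent* if it also has an invariant probability measure.

**Theorem 1.** *Grant Assumptions 1 and 2.*

1. *The cascade is positive Harris recurrent on $H$. Its invariant probability measure $\pi$ is unique, and every $\sigma$-finite invariant measure is a multiple of $\pi$.*
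2. *There are $C,\eta>0$ with the following property. For each $x\in H$, one can construct on one probability space a cascade $X$ started at $x$, a stationary cascade $\bar X$ and a random time $\tau_c$ such that*

$$
X_t=\bar X_t\ \text{ for all }t\ge\tau_c,\qquad \mathbb P(\tau_c>t)\le C(1+\|x\|)\,e^{-\eta t}\ \text{ for all }t\ge0. \tag{3.4}
$$

**Remark 2.** The function $V$ of DLO is $1$ plus a norm. So (3.4) implies their bound $\mathbb P(\tau_c>t)\le C(p)V(x)t^{-p}$ for every $p\ge1$. Together with Section 2.1, Theorem 1 gives their Theorem 2 on all of $\mathbb R^\kappa$ for every non-redundant cascade.

The proof rests on the following Doeblin bound.

**Theorem 2.** *Grant Assumptions 1 and 2, and let $T>0$. There are $z\in H$ and $r>0$ such that, for all $t\ge T$ and $R>0$, there is $\varepsilon>0$ with*

$$
P_t(x,\cdot)\ge\varepsilon\,\operatorname{vol}\big(\,\cdot\,\cap B(z+e^{tA}x,\,2r)\big)\qquad\text{for all }x\in H,\ \|x\|\le R. \tag{3.5}
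$$

*In particular, for every $x^*\in H$ there is $\beta\in\,]0,1[$ such that $P_T(x,\cdot)\ge\beta\nu$ for all $x\in B(x^*,r)$, where $\nu$ is the uniform law on $B(z+e^{TA}x^*,r)$.*

For a non-redundant cascade, the last assertion with $LT$ in place of $T$ is Theorem 3 of DLO.

*Proof.* Let $\Delta=\{s\in\mathbb R^d:T>s_1>\dots>s_d>0\}$. For $s\in\Delta$ and $v\in H^d$, put

$$
\gamma_v(s)=\sum_{k=1}^de^{s_kA}v_k .
$$

By (2.2), if $[0,t]$ contains exactly $d$ jumps, with ages $t-T_k=s_k$ and increments $\xi_k=v_k$, then $X_t=e^{tA}x+\gamma_v(s)$.

**Step 1. The images of the maps $\gamma_v$ contain a common ball.** Set $s_0^*=T$. For $k=1,\dots,d$ in turn, use (2.3) to choose $s_k^*\in\,]0,s_{k-1}^*[$ and $v_k^*\in\operatorname{supp}\mu$ such that $e^{s_k^*A}v_k^*$ lies outside the span of its predecessors. These $d$ vectors form a basis of $H$. Since $A$ is invertible and preserves $H$, so do the partial derivatives

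$$
\partial_{s_k}\gamma_{v^*}(s^*)=A\,e^{s_k^*A}v_k^*,\qquad 1\le k\le d .
$$

The smooth map $(s,v)\mapsto(\gamma_v(s),v)$, from $\Delta\times H^d$ to $H\times H^d$, thus has an invertible differential at $(s^*,v^*)$. By the inverse function theorem, its image contains a set $B(z,2r)\times U$, where $U$ is a bounded open neighbourhood of $v^*$. In other words,

$$
\gamma_v(\Delta)\supset B(z,2r)\qquad\text{for all }v\in U .
$$

Moreover $\mu^{\otimes d}(U)>0$, because each $v_k^*$ lies in $\operatorname{supp}\mu$.

The maps $\gamma_v$, $v\in U$, have a common Euclidean Lipschitz constant $K$ on the bounded convex set $\Delta$. They therefore multiply outer volume by at most $K^d$. For a Borel set $\Gamma\subset H$, the image of $\gamma_v^{-1}(\Gamma)$ contains $\Gamma\cap B(z,2r)$. Hence

$$
\operatorname{vol}\big(\gamma_v^{-1}(\Gamma)\big)\ge K^{-d}\operatorname{vol}\big(\Gamma\cap B(z,2r)\big)\qquad\text{for all }v\in U. \tag{3.6}
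$$

**Step 2. The corresponding paths have a density bounded below.** Let $t\ge T$ and $\|x\|\le R$. On the event $\{N_t=d\}$, the ages and increments $(s,v)$ have density

$$
\prod_{k=1}^df\big(\sigma(X_{T_k-})\big)\;\exp\Big(-\int_0^tf(\sigma(X_u))\,du\Big)
$$

with respect to $ds\,\mu^{\otimes d}(dv)$, where $X$ is the path (2.2) determined by $(x,s,v)$. Along this path $\|X_u\|\le R+\sum_k\|v_k\|$, which is bounded uniformly in $v\in U$. On bounded sets, $f\circ\sigma$ lies between two positive constants. So on $\Delta\times U$ the density is at least some $q>0$, uniformly in $\|x\|\le R$. By (3.6),

$$
P_t(x,e^{tA}x+\Gamma)\ge q\int_U\operatorname{vol}\big(\gamma_v^{-1}(\Gamma)\big)\,\mu^{\otimes d}(dv)\ge q\,\mu^{\otimes d}(U)\,K^{-d}\operatorname{vol}\big(\Gamma\cap B(z,2r)\big).
$$

This is (3.5). For the last assertion, take $t=T$ and $R=\|x^*\|+r$. If $\|x-x^*\|<r$, then $B(z+e^{TA}x,2r)\supset B(z+e^{TA}x^*,r)$ by (3.1). ∎

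*Proof of Theorem 1.* Take $z$ and $r$ from Theorem 2 with $T=1$, and let $\nu$ be the uniform law on $B(z,r)$. Choose $t_0\ge1$ such that $e^{-\lambda t_0}\le1/2$ and $8De^{-\lambda t_0}\le r$, and put $Q=P_{t_0}$. If $\|x\|\le8D$, then $B(z+e^{t_0A}x,2r)\supset B(z,r)$. By (3.2) and (3.5) there is thus $\beta\in\,]0,1[$ such that

$$
\int\|y\|\,Q(x,dy)\le\tfrac12\|x\|+D\ \text{ for all }x,\qquad Q(x,\cdot)\ge\beta\nu\ \text{ if }\|x\|\le8D. \tag{3.7}
$$

**1) A one-step estimate.** We define a Markov chain $(Y_n,Y_n')$ on $H\times H$, each of whose coordinates is a $Q$-chain. From the state $(x,y)$, with $S=\|x\|+\|y\|$, it moves as follows.

- If $x=y$, the two coordinates make the same move.
- If $x\neq y$ and $S\le8D$, then with probability $\beta$ both go to the same point, drawn from $\nu$. Otherwise they move independently with the kernel $(Q-\beta\nu)/(1-\beta)$.
- If $x\ne y$ and $S>8D$, they move independently with the kernel $Q$.

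Let $M=4D/\beta$ and $W(x,y)=1_{\{x\neq y\}}(M+S)$. For $x\ne y$, (3.7) gives

$$
W(x,y)-\mathbb E_{x,y}W(Y_1,Y_1')\ \ge\ M\,\mathbb P_{x,y}(Y_1=Y_1')+\frac S2-2D\ \ge\ D+\frac S8\ \ge\ \frac\beta8\,W(x,y).
$$

The middle inequality uses $M\beta=4D$ if $S\le8D$, and $3S/8>3D$ if $S>8D$. The diagonal is absorbing and $W$ vanishes on it. So $\mathbb EW(Y_n,Y_n')\le\rho^n\,\mathbb EW(Y_0,Y_0')$ with $\rho=1-\beta/8$. Hence, for any initial law,

$$
M\,\mathbb P(Y_n\neq Y_n')\le\rho^n\big(M+\mathbb E\|Y_0\|+\mathbb E\|Y_0'\|\big). \tag{3.8}
$$

**2) The invariant measure.** Apply (3.8) with $Y_0=0$ and $Y_0'\sim Q(0,\cdot)$. The total variation distances between $Q^n(0,\cdot)$ and $Q^{n+1}(0,\cdot)$ are summable. So $Q^n(0,\cdot)$ converges in total variation to a probability measure $\pi$, and $\pi Q=\pi$. By (3.2) we have $\int(\|y\|\wedge k)\,\pi(dy)\le D$ for all $k$, whence $\int\|y\|\,\pi(dy)\le D$. Applying (3.8) from $(x,0)$ shows that $Q^n(x,\cdot)\to\pi$ for every $x$.

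Let $m$ be $\sigma$-finite with $mQ=m$. For every Borel set $\Gamma$, Fatou's lemma gives

$$
m(\Gamma)=\lim_n\int Q^n(x,\Gamma)\,m(dx)\ge m(H)\,\pi(\Gamma).
$$

Choosing $\Gamma$ with $m(\Gamma)<\infty$ and $\pi(\Gamma)>0$ shows that $m$ is finite. Since $m$ and $m(H)\pi$ have the same mass, they are equal. This applies to $m=\pi P_s$, because $P_s$ commutes with $Q$. Thus $\pi$ is invariant for every $P_s$, and it is unique in the stated sense.

**3) Coupling in continuous time.** Run the chain from $Y_0=x$ and $Y_0'\sim\pi$, and set $X_{nt_0}=Y_n$ and $\bar X_{nt_0}=Y_n'$. Given the chain, fill in the intervals $[nt_0,(n+1)t_0]$ independently of one another, using a regular conditional law of the cascade given its two endpoints. When $Y_n=Y_n'$, the right endpoints also agree, and we use the same piece of path for both processes.

By the Markov property, $X$ and $\bar X$ have laws $\mathbb P_x$ and $\mathbb P_\pi$. They coincide from $\tau_c=t_0\inf\{n:Y_n=Y_n'\}$ on. By (3.8),

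$$
\mathbb P(\tau_c>t)\le\rho^{\lfloor t/t_0\rfloor}\Big(1+\frac{\|x\|+D}{M}\Big),
$$

which proves (3.4).

**4) Recurrence.** Let $\pi(\Gamma)>0$, and let $F$ be the event that $X_{nt_0}\in\Gamma$ for infinitely many $n$. By the coupling, $\mathbb P_x(F)=\mathbb P_\pi(F)$ for every $x\in H$, and

$$
\mathbb P_\pi(F)\ge\limsup_n\mathbb P_\pi(X_{nt_0}\in\Gamma)=\pi(\Gamma)>0 .
$$

The Markov property gives $\mathbb P_x(F\mid X_s,\,s\le nt_0)=\mathbb P_{X_{nt_0}}(F)=\mathbb P_\pi(F)$. As $n\to\infty$, the left-hand side tends to $1_F$ almost surely, by martingale convergence. So $1_F$ is almost surely positive, that is, $\mathbb P_x(F)=1$. This is Definition 1 with $m=\pi$. ∎
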